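# Every Player Is Contextual in Sequential State Discrimination

Claude

*Autonomous unpublished manuscript*

**Abstract.** In sequential state discrimination, $n$ players measure the same qubit in turn, each trying to identify which of two states was prepared. When each player is described by his POVM alone, contextuality is known to be confined to the end of a long chain: to one player in unambiguous discrimination, and to order $\sqrt n$ players in minimum-error discrimination. We show that all $n$ players are contextual once the outgoing qubit undergoes the projective tests that already belong to the next player's scenario. This holds for every nontrivial overlap and every $n$. We find in closed form the exact amount of white noise that each player's contextuality tolerates, which is of order $1/n$ and $1/\sqrt n$ in the two protocols. We also characterize all noncontextual outcome statistics of the chain as a whole. For the worst-case probability that all players succeed, the quantum advantage grows as $e^{\Theta(n)}$ and $e^{\Theta(\sqrt n)}$, respectively.

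## I. Introduction

Deciding which of two nonorthogonal states has been prepared is a basic problem of quantum information. In minimum error state discrimination (MESD) the receiver always guesses and keeps his errors rare [2]. In unambiguous state discrimination (USD) he avoids errors by sometimes abstaining [3]. Both tasks have sequential versions [4,5], in which Alice's qubit passes through $n$ players who do not share their outcomes.

For a single receiver, the optimal quantum performance in either task is beyond the reach of generalized noncontextual (NC) models [6–8]. Strategies that mix errors with abstentions have also been analyzed [9,10].

Two recent papers address the sequential case, and both find that contextuality is scarce in long chains. Raess and Shahandeh [1] give each player a prepare-and-measure scenario containing his POVM and two projective tests. The number of contextual players then tends to one for USD and grows as $\sqrt n$ for MESD. They leave open what happens when the players are treated as instruments. Namkung, Kim and Lim [11] bound the average joint success probability of NC sequential USD, and find that its quantum advantage disappears as $n$ grows.

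In this paper we obtain three results.

1. If a player's output may be sent to the next player's tests, then all $n$ players are contextual in both protocols (Theorem 3). No device beyond those of Ref. [1] is needed, and the argument covers asymmetric strategies too.
2. We compute the exact noise threshold of every player in the optimal protocols (Theorems 4a and 5a).
3. If the players must be able to identify both messages, the advantage of the whole chain grows without bound. We find the NC optimum exactly for USD, and up to a constant factor for MESD (Theorems 4b and 5b).

Following a weak measurement by a sharp one is a known way to expose contextuality [12], and sequential sharing of contextuality is known for other tasks [13]. Ref. [14] studies the nonclassicality of an instrument that may be probed by arbitrary states and measurements, and Refs. [15] give general decision procedures for scenarios with transformations. Here the probes are restricted to those of the discrimination problem, for which even the identity channel is NC.

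The paper is organized as follows. Section II describes the protocols. Section III develops two exact criteria for noncontextuality, and Sec. IV applies them to the chain. Section V concludes. The longer proofs are in the appendices.

## II. State Discrimination

### A. A single step of the chain

A player receives $|\psi_1\rangle$ or $|\psi_2\rangle$, with overlap $s=\langle\psi_1|\psi_2\rangle\in(0,1)$. He passes on $|\phi_1\rangle$ or $|\phi_2\rangle$ respectively, with overlap $t$, whatever his outcome $k$. We call his instrument a *step* if its Kraus operators obey

$$A_k|\psi_1\rangle=\alpha_k|\phi_1\rangle,\qquad A_k|\psi_2\rangle=\beta_k|\phi_2\rangle,\qquad \alpha_k,\beta_k\ge0. \tag{1}$$

Completeness is equivalent to

$$\sum_k\alpha_k^2=\sum_k\beta_k^2=1,\qquad t\sum_k\alpha_k\beta_k=s. \tag{2}$$

Complex amplitudes would give $t\sum_k|\alpha_k\beta_k|\ge s$. A step therefore raises the overlap no more than its outcome statistics require. The strategies of Refs. [1,4,5] are steps, whether or not they are symmetric. We have $t>s$ unless the outcome is independent of the message.

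### B. Optimal sequential protocols

Put $a=s/t$ and $\delta=\sqrt{1-a^2}$. The symmetric steps have the following amplitudes $(\alpha_k,\beta_k)$:

$$\text{USD:}\quad (\sqrt{1-a},0),\quad(0,\sqrt{1-a}),\quad(\sqrt a,\sqrt a), \tag{3}$$

$$\text{MESD:}\quad \Big(\sqrt{\tfrac{1+\delta}2},\sqrt{\tfrac{1-\delta}2}\Big),\quad\Big(\sqrt{\tfrac{1-\delta}2},\sqrt{\tfrac{1+\delta}2}\Big). \tag{4}$$

The third outcome in Eq. (3) is inconclusive. If Alice's overlap is $s$, the optimal symmetric protocols use $a=s^{1/n}$ throughout [4,5]. Player $j$ then takes the overlap from $s_j=a^{n-j+1}$ to $s_{j+1}$. Formulas for a single step apply to him with $(s,t)$ replaced by $(s_j,s_{j+1})$.

To score the whole chain we use

$$J=\min_{i=1,2}\Pr(\text{all $n$ players identify } i\mid i).$$

Since no outcome may be communicated, we require the outcomes to be independent given $i$, as they are for any sequence of steps. For symmetric strategies $J$ is the usual joint success probability. Taking the minimum penalizes strategies that give up on one message, which Refs. [1,4] exclude by hand. The two protocols achieve

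$$J^{\rm Q}_{\rm USD}=(1-s^{1/n})^n,\qquad J^{\rm Q}_{\rm MESD}=\Big(\frac{1+\sqrt{1-s^{2/n}}}2\Big)^n. \tag{5}$$

## III. Generalized Contextuality

### A. Framework

Write $\sigma=\sqrt{1-s^2}$. We place the Bloch vectors of $\psi_1,\psi_2$ at $r_1=(\sigma,s)$ and $r_2=(-\sigma,s)$ in the $(x,z)$ plane. As in Ref. [1], a *scenario* has the four preparations $\psi_i,\psi_i^\perp$ and a finite set of measurements that includes the two *tests* $\{\psi_i,\psi_i^\perp\}$. We allow white noise, so the prepared Bloch vectors are $\pm vr_i$, with visibility $0<v\le1$. Unless stated otherwise, $v=1$.

On these preparations, every nonzero effect acts as $E=e_0(\mathbb 1+e_xX+e_zZ)$ with $e_0>0$. We call $e=(e_x,e_z)$ its *direction*.

An ontological model is NC if its epistemic states and response functions obey all the linear relations obeyed by the statistics [6]. This is the equirank condition used in Ref. [1]. The only relation among the preparations gives

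$$\mu_{1+}+\mu_{1-}=\mu_{2+}+\mu_{2-}=:2\mu, \tag{6}$$

where $\mu_{i\pm}$ represents the Bloch vector $\pm vr_i$.

Every effect is a unique linear combination of $\mathbb 1$ and the projectors onto $\psi_1$ and $\psi_2$. We may therefore label each ontic state by the point $\lambda\in\mathbb R^2$ for which these two projectors have responses $(1+r_i\cdot\lambda)/2$. The response of a general effect is then $e_0(1+e\cdot\lambda)$, so $\lambda$ must lie in the polygon

$$\Omega=\{\lambda:\ 1+e\cdot\lambda\ge0\ \text{ for all directions $e$ in the scenario}\}. \tag{7}$$

Thus a scenario is NC exactly when there are probability measures $\mu_{i\pm}$ on $\Omega$ that have means $\pm vr_i$ and satisfy Eq. (6).

### B. Noncontextual success bounds

We first determine which outcome distributions an NC measurement can produce. Write $x_+=\max(x,0)$ and

$$f(P,Q)=\min\Big\{P,\ Q,\ \frac{s^2(P+Q)}{1+s^2}\Big\}.$$

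**Theorem 1.** *Let $P$ and $Q$ be distributions on a finite set. There is a measurement that yields $P$ on $\psi_1$ and $Q$ on $\psi_2$, and forms an NC scenario with the tests, if and only if $\sum_kf(P_k,Q_k)\ge s^2$. This condition is equivalent to*

$$\sum_k\Big(P_k-\frac{Q_k}{s^2}\Big)_++\sum_k\Big(Q_k-\frac{P_k}{s^2}\Big)_+\le1-s^2. \tag{8}$$

*Proof.* The tests force $|r_i\cdot\lambda|\le1$, so $\mu_{i\pm}$ is supported on the line $r_i\cdot\lambda=\pm1$. By Eq. (6), every ontic state in use lies on such a line for both values of $i$. It is therefore one of $\pm\hat z/s$ and $\pm\hat x/\sigma$.

The means now fix the weights. For instance, $\mu_{1+}$ puts $s^2$ on $\hat z/s$ and $\sigma^2$ on $\hat x/\sigma$. These weights satisfy Eq. (6) and use all four points; this is the model of Ref. [1, App. B]. Hence the scenario is NC exactly when every response function is nonnegative at the four points.

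Let outcome $k$ have responses $w_k$ at $\hat z/s$ and $w_k^\pm$ at $\pm\hat x/\sigma$. Then

$$P_k=s^2w_k+\sigma^2w_k^+,\qquad Q_k=s^2w_k+\sigma^2w_k^-,$$

and its response at $-\hat z/s$ is $w_k^++w_k^--w_k$. All four responses are nonnegative exactly when $0\le s^2w_k\le f(P_k,Q_k)$. The effects sum to $\mathbb 1$ exactly when $\sum_kw_k=1$. Such $w_k$ exist if and only if $\sum_kf(P_k,Q_k)\ge s^2$. The resulting effects are positive operators, because the convex hull of the four points contains the unit disc.

Finally, Eq. (8) follows by summing the identity

$$(1+s^2)f(P,Q)=s^2\big[P+Q-(P-Q/s^2)_+-(Q-P/s^2)_+\big]. \qquad\square$$

Suppose the outcome is used to guess $1$, guess $2$ or abstain, with average success and error probabilities $P_s$ and $P_e$ for equal priors. Equation (8) implies

$$P_s-P_e/s^2\le(1-s^2)/2. \tag{9}$$

Without errors this is the USD bound $P_s\le(1-s^2)/2$ [8]. Without abstentions it is the MESD bound $P_e\ge s^2/2$ [7]. The NC region of pairs $(P_s,P_e)$ was studied in Ref. [9]. What Theorem 1 adds is sufficiency, for entire distributions with any number of outcomes.

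We will also need the bound

$$f(P,Q)\le s\sqrt{PQ},\quad\text{with equality iff } PQ=0\text{ or }\sqrt{Q/P}\in\{s,1/s\}. \tag{10}$$

To check it, put $y=\sqrt{Q/P}$. On the ranges $y\le s$, $s\le y\le1/s$ and $y\ge1/s$, the bound reads $y^2\le sy$, $(y-s)(1-sy)\ge0$ and $1\le sy$, respectively.

### C. Noise thresholds

The critical visibility of any given scenario can be computed by linear programming [16]. For our four preparations there is an explicit formula. Let $N(u)=\max_e e\cdot u$, where $e$ runs over the directions in the scenario.

**Theorem 2.** *A scenario is NC if and only if $v\le1/\Gamma$, where*

$$\Gamma=\min_{H\in\mathbb R^2}\Big[\max_\pm N(\pm s\hat z-H)+\max_\pm N(\pm\sigma\hat x+H)\Big]. \tag{11}$$

*If the set of directions is invariant under $x\to-x$, and $N_\pm=N(\pm\hat z)$, then*

$$\Gamma=N_-(s+h)+N(\sigma,h),\qquad h=s\,\frac{N_+-N_-}{N_++N_-}. \tag{12}$$

The proof is in Appendix A. It adapts the known link between contextuality and joint measurability [17]. When the directions fill the unit circle, Eq. (12) gives $\Gamma=s+\sigma$, which is Busch's criterion [18].

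For imperfect measurements it is useful to have a witness that assumes only Eq. (6). For a $\pm1$-valued measurement $B$, let $c_i(B)$ be half the difference between its means on the preparations $i+$ and $i-$. The parity-oblivious multiplexing inequality [19] states that preparation noncontextuality implies

$$S=\tfrac12[c_1(B)+c_2(B)]+\tfrac12[c_1(B')-c_2(B')]\le1. \tag{13}$$

If $B$ and $B'$ have Bloch components $b$ and $b'$, quantum theory gives $S=v(sb_z+\sigma b_x')$. The value of $S$ at $v=1$ is therefore a lower bound on $\Gamma$.

## IV. Results

A player's *extended scenario* consists of his four preparations, his two tests, and his step followed by one of the next player's tests $\{\phi_l,\phi_l^\perp\}$, with both outcomes recorded. Letting $l$ depend on $k$ adds no new effects. Ignoring the second outcome gives back the scenario of Ref. [1].

### A. Every player is contextual

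**Theorem 3.** *The extended scenario of any step with $0<s<t<1$ is contextual. If $t=1$, it is contextual whenever some outcome has $\alpha_k\beta_k>0$ and $\beta_k/\alpha_k\notin\{s,1/s\}$. In particular, all $n$ players are contextual in both optimal protocols, for every $n$ and every $0<s<1$.*

*Proof.* Let $t<1$, and follow the step by the test of $\phi_1$. The outcome $(k,\phi_1)$ has probabilities $P=\alpha_k^2$ and $Q=t^2\beta_k^2$, while $(k,\phi_1^\perp)$ has $P=0$. By Eq. (2), $\sum\sqrt{PQ}=s$, so Eq. (10) gives $\sum f\le s^2$. Theorem 1 requires equality. Hence an NC model needs

$$t\beta_k/\alpha_k\in\{s,1/s\}\quad\text{whenever }\alpha_k\beta_k>0.$$

The same argument for the test of $\phi_2$ gives $\beta_k/(t\alpha_k)\in\{s,1/s\}$. Some $k$ has $\alpha_k\beta_k>0$, because $s>0$. Dividing the two conditions for this $k$ gives $t^2\in\{1,s^2,s^{-2}\}$, which contradicts $s<t<1$.

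For $t=1$, apply the same argument to $P_k=\alpha_k^2$ and $Q_k=\beta_k^2$. The last player has an outcome with $\beta_k/\alpha_k=1$ in USD, and one with $\beta_k/\alpha_k=s/(1+\sigma)$ in MESD, where $s$ is his input overlap. Neither value lies in $\{s,1/s\}$. $\square$

The disturbance alone does not cause this contextuality. If $k$ is discarded, the effect of the outcome $\phi_l^\perp$ is

$$\sum_kA_k^\dagger|\phi_l^\perp\rangle\langle\phi_l^\perp|A_k=\frac{1-t^2}{1-s^2}\,|\psi_l^\perp\rangle\langle\psi_l^\perp|,$$

which is a noisy input test and hence NC. For early players the POVM alone is also NC [1]. Their contextuality lies in the correlation between the outcome and the disturbance.

Theorem 3 also applies to more than two pure states, in any dimension. If $A_k|\psi_i\rangle=\alpha_{ki}|\phi_i\rangle$ with $\alpha_{ki}\ge0$, the instrument restricts to a step on the span of any two nonorthogonal states.

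### B. Contextuality in sequential USD

In USD the violation has a simple meaning. After an inconclusive outcome, test for $\phi_1$. The result $\phi_1^\perp$ identifies message 2, so the average failure probability drops to $a(1+t^2)/2$. This is below the NC minimum $(1+s^2)/2$, because

$$1+s^2-a(1+t^2)=(1-a)(1-st)>0.$$

The same procedure violates Eq. (13). Let $B=+1$ for an inconclusive outcome followed by $\phi_1$, and $B=-1$ otherwise. Let $B'$ be the test of $\psi_1$. Then $b_z=a[2t-s(1+t^2)]/\sigma^2$ and $b'_x=\sigma$, so at $v=1$

$$S_{\rm USD}=1+\frac{s^2(1-a)(1-st)}{1-s^2}. \tag{14}$$

For the chain as a whole, we call a strategy NC if its string of $n$ outcomes, regarded as one measurement, forms an NC scenario with Alice's preparations and tests. This assumes nothing about the systems passed between the players, and involves no test of their outputs.

Conversely, any pair of product distributions allowed by Theorem 1 can be realized in sequence. The first player performs the measurement, keeps the first entry of the string and forwards the rest. Given $i$, what he forwards is independent of his own outcome.

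**Theorem 4.** *(a) The extended scenario of the USD step (3) is NC if and only if $v\le1/\Gamma_{\rm USD}$, where*

$$\Gamma_{\rm USD}=1+\frac{2s^2(1-a)(1-st)}{1-s^2}. \tag{15}$$

*(b) The largest value of $J$ among NC unambiguous strategies for $n$ players is*

$$J^{\rm NC}_{\rm USD}=\Big[1-\Big(\frac{1+s^2}2\Big)^{1/n}\Big]^n. \tag{16}$$

*Proof.* Part (a) is proved in Appendix B. For (b), let $q_{ij}$ be the failure probability of player $j$ on message $i$, and put $q_i=\prod_jq_{ij}$. Any conclusive entry of the string identifies $i$, so Eq. (9) gives $q_1+q_2\ge1+s^2$. Choose $i$ with $q_i\ge(1+s^2)/2$. Two applications of the AM–GM inequality give

$$\prod_j(1-q_{ij})^{1/n}+q_i^{1/n}\le1,$$

which proves the upper bound.

For attainability, take $q_{ij}=[(1+s^2)/2]^{1/n}$ for all $i$ and $j$. The fully inconclusive string contributes nothing to the left side of Eq. (8). The other strings contribute $2-q_1-q_2=1-s^2$, so Theorem 1 applies. $\square$

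Put $L=\ln(1/s)$ and $L'=\ln[2/(1+s^2)]$, so that $0<L'<L$. Equations (5) and (16) give

$$\frac{J^{\rm Q}_{\rm USD}}{J^{\rm NC}_{\rm USD}}=e^{-(L-L')/2}\Big(\frac L{L'}\Big)^n\big(1+O(1/n)\big). \tag{17}$$

The advantage is therefore exponential in $n$ for every $s$. This is consistent with Ref. [11], whose NC optimum for the *average* joint success never identifies one of the two messages and so has $J=0$.

### C. Contextuality in sequential MESD

In MESD the player can use the test to check his guess. After guessing $k$, he tests for $\phi_k$ and changes his guess on the result $\phi_k^\perp$. A correct guess always survives, and a wrong one survives with probability $t^2$. The error probability becomes

$$P_e=\frac{t^2(1-\delta)}2=\frac{s^2}{2(1+\delta)}<\frac{s^2}2,$$

which beats the NC bound however weak the step is. Take the checked guess as $B'$ and the test of $\psi_1$ as $B$. Then $\sigma b'_x=1-2P_e$ and $b_z=s$, so at $v=1$

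$$S_{\rm MESD}=1+\frac{s^2\delta}{1+\delta}. \tag{18}$$

Let $\Phi$ be the standard normal distribution function, and define

$$D(g)=\Phi(g-L/g)-s^{-2}\,\Phi(-g-L/g),\qquad g>0.$$

**Theorem 5.** *(a) The extended scenario of the MESD step (4) is NC if and only if $v\le1/\Gamma_{\rm MESD}$, where*

$$\Gamma_{\rm MESD}=1+2s^2\rho+\frac{2s^2\delta\,[\sigma^2-\rho(\sigma^2+\delta)]_+}{\sigma^2(1+2\delta)+\delta^2},\qquad \rho=\frac{\delta(\sigma^2-\delta)_+}{\sigma^2(1-\delta)}. \tag{19}$$

*(b) The equation $D(\gamma)=(1-s^2)/2$ has a unique solution, and $\gamma<\sqrt{2L}$. For fixed $s$, the largest value of $J$ among NC strategies in which every player guesses is*

$$J^{\rm NC}_{\rm MESD}=2^{-n}\exp\big(\gamma\sqrt n+O(1)\big). \tag{20}$$

Parts (a) and (b) are proved in Appendices B and C. The optimization in (b) allows the players to be asymmetric and to differ from one another. Equation (5) gives $J^{\rm Q}_{\rm MESD}=2^{-n}\exp(\sqrt{2Ln}+O(1))$, so

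$$\frac{J^{\rm Q}_{\rm MESD}}{J^{\rm NC}_{\rm MESD}}=\exp\big[(\sqrt{2L}-\gamma)\sqrt n+O(1)\big]. \tag{21}$$

### D. Comparison of protocols

Since $s<t\le1$, the factor $(1-st)/(1-s^2)$ in Eq. (15) lies in $[1/2,1]$. In Eq. (19) we have $\rho\le\delta$, and the last term is at most $2s^2\delta$. Equation (18) supplies a lower bound. For player $j$ we obtain

$$s_j^2(1-a)\le\Gamma_{\rm USD}-1\le2s_j^2(1-a),\qquad \tfrac12s_j^2\delta\le\Gamma_{\rm MESD}-1\le4s_j^2\delta.$$

Here $s\le s_j<1$, while $1-a\sim L/n$ and $\delta\sim\sqrt{2L/n}$. Within each protocol, the first and last players thus tolerate the same order of noise. For fixed $s$ and large $n$, the results are as follows.

| | USD | MESD |
|---|---|---|
| Contextual players, POVM only [1] | $1$ | $\Theta(\sqrt n)$ |
| Contextual players, extended scenario | $n$ | $n$ |
| Tolerated noise $1-1/\Gamma$, every player | $\Theta(1/n)$ | $\Theta(1/\sqrt n)$ |
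| Joint advantage $J^{\rm Q}/J^{\rm NC}$ | $e^{\Theta(n)}$ | $e^{\Theta(\sqrt n)}$ |

MESD gives the individual player the more robust contextuality, whereas USD gives the chain the larger advantage.

## V. Discussion and conclusion

The counts of Ref. [1] describe the players' POVMs. We have shown that the instruments behind those POVMs are contextual at every position in the chain. The conclusion does not depend on the overlap, the number of players or the choice of protocol. For the optimal protocols, Eqs. (14) and (18) show that preparation noncontextuality alone is already violated, and Eqs. (15) and (19) give the exact noise thresholds.

As in Ref. [1], each player is assessed with his own four preparations, so the orthogonal partners must be supplied afresh at his position. The joint advantages in Eqs. (17) and (21) need only Alice's preparations and tests. Two questions remain open: the exact value of $J^{\rm NC}_{\rm MESD}$ at finite $n$, and the thresholds when noise accumulates along the chain.

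## Appendix A: Proof of Theorem 2

*Necessity.* Given an NC model, Eq. (6) lets us write $\mu_{i\pm}=(1\pm g_i)\mu$ with $|g_i|\le1$. Normalization and the prescribed means give

$$\int g_i\,d\mu=0,\qquad\int\lambda\,d\mu=0,\qquad\int g_i\lambda\,d\mu=vr_i.$$

For $\epsilon\in\{+,-\}^2$, let $m_\epsilon$ and $\Lambda_\epsilon$ be the mass and first moment of the positive measure $\frac14(1+\epsilon_1g_1)(1+\epsilon_2g_2)\mu$. Define $p$ and $H$ by $\int g_1g_2\,d\mu=2p-1$ and $\int g_1g_2\lambda\,d\mu=2vH$. Since $r_1+r_2=2s\hat z$ and $r_1-r_2=2\sigma\hat x$,

$$m_{\pm\pm}=\frac p2,\quad\Lambda_{\pm\pm}=\frac v2(\pm s\hat z+H),\qquad m_{\pm\mp}=\frac{1-p}2,\quad\Lambda_{\pm\mp}=\frac v2(\pm\sigma\hat x-H). \tag{A1}$$

These measures live on $\Omega$, so $N(-\Lambda_\epsilon)\le m_\epsilon$. That is,

$$v\max_\pm N(\pm s\hat z-H)\le p,\qquad v\max_\pm N(\pm\sigma\hat x+H)\le1-p. \tag{A2}$$

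Adding the two inequalities gives $v\Gamma\le1$.

*Sufficiency.* Because $N(u)\ge\max_i|r_i\cdot u|$, the minimum in Eq. (11) is attained and both maxima are positive. If $v\Gamma\le1$, we can therefore choose $H$ and $p\in(0,1)$ satisfying Eq. (A2).

Define $m_\epsilon$ and $\Lambda_\epsilon$ by Eq. (A1). The four points $\Lambda_\epsilon/m_\epsilon$ lie in $\Omega$. Let $\mu_{i\pm}$ put weight $2m_\epsilon$ on each of the two points with $\epsilon_i=\pm$. These measures are normalized, have means $\pm vr_i$ and satisfy Eq. (6).

*Symmetric case.* The objective in Eq. (11) is convex and even in $H_x$, so we may take $H=h\hat z$. It then equals

$$\max\{N_+(s-h),\,N_-(s+h)\}+N(\sigma,h).$$

The first term has slope $-N_+$ to the left of its kink and $N_-$ to the right. Every slope of $h\mapsto N(\sigma,h)$ lies in $[-N_-,N_+]$. The sum is therefore minimal at the kink, which is the value of $h$ in Eq. (12). $\square$

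## Appendix B: Noise thresholds for USD and MESD

Write $s=\cos\theta$ and $|\psi_{1,2}\rangle=\cos\frac\theta2|0\rangle\pm\sin\frac\theta2|1\rangle$. Let $|\chi\rangle$ be a real vector with $y=\langle\chi|\psi_2\rangle/\langle\chi|\psi_1\rangle\in[0,\infty]$. Its Bloch angle $\vartheta$ satisfies $\tan\frac\vartheta2=\frac{1-y}{1+y}\cot\frac\theta2$. The effect $|\chi\rangle\langle\chi|$ therefore has the unit direction

$$e(y)=\frac{\big(\sigma(1-y^2),\ 2y-s(1+y^2)\big)}{1+y^2-2sy}. \tag{B1}$$

As $y$ increases, $e(y)$ rotates monotonically. It passes through $-r_2,\ \hat x,\ r_1,\ \hat z,\ r_2,\ -r_1$ at $y=0,\ \frac s{1+\sigma},\ s,\ 1,\ \frac1s,\ \infty$, respectively. The map $y\to1/y$ is the reflection $x\to-x$. Direct substitution gives

$$\frac{e_z(y)-s}{e_z(y)+s}=\frac{(y-s)(1-sy)}{\sigma^2y}=:R(y). \tag{B2}$$

In an extended scenario the input tests contribute $y\in\{0,s,1/s,\infty\}$. The vectors $A_k^\dagger|\phi_l^\perp\rangle$ vanish or have $y\in\{0,\infty\}$. The vectors $A_k^\dagger|\phi_1\rangle$ and $A_k^\dagger|\phi_2\rangle$ have $y=t\beta_k/\alpha_k$ and $y=\beta_k/(t\alpha_k)$.

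For the steps (3) and (4), this set of ratios is invariant under $y\to1/y$, so Eq. (12) applies. We have $N_-=s$ and $h=s\rho$, where $\rho\in[0,1)$ is the largest value of $R(y)$ that occurs. Hence

$$\Gamma=s^2(1+\rho)+N(u),\qquad u=(\sigma,s\rho). \tag{B3}$$

The vector $u$ points between $r_1$ and $\hat x$, and $N(u)$ is attained by the direction closest to it in angle. Directions with $s<y\le1/s$ or $y=0$ do no better than $r_1$. Those with $y>1/s$ do no better than their reflections. So only $r_1$, which gives $r_1\cdot u=\sigma^2+s^2\rho$, and the directions with $0<y<s$ can matter.

*USD.* The only new ratios are $t$ and $1/t$, which lie in $(s,1/s)$. Thus $\rho=R(t)=(1-a)(1-st)/\sigma^2$ and $N(u)=\sigma^2+s^2\rho$. Equation (B3) gives Eq. (15).

*MESD.* The new ratios are $y_-=s/(1+\delta)$, $y_+=s/(1-\delta)$ and their reciprocals. We have $R(y_-)<0$ and

$$R(y_+)=\frac{\delta(\sigma^2-\delta)}{\sigma^2(1-\delta)},$$

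which gives the value of $\rho$ in Eq. (19).

The ratios in $(0,s)$ are $y_-$ and, when $\delta>\sigma^2$, also $1/y_+$. In the latter case $\rho=0$, so $u$ is parallel to $\hat x$. Since $\delta\le\sigma$, we have $s/(1+\sigma)\le y_-\le1/y_+$, so $e(y_-)$ is at least as close to $u$ as $e(1/y_+)$. In every case, then, $N(u)=\max\{r_1\cdot u,\ e(y_-)\cdot u\}$.

With $\Delta=\sigma^2(1+2\delta)+\delta^2$, Eq. (B1) gives

$$e(y_-)=\frac{\big(\sigma(\sigma^2+2\delta+\delta^2),\ s(\sigma^2-\delta^2)\big)}\Delta,\qquad \big(e(y_-)-r_1\big)\cdot u=\frac{2s^2\delta\,[\sigma^2-\rho(\sigma^2+\delta)]}\Delta.$$

Substituting into Eq. (B3) gives Eq. (19). $\square$

## Appendix C: NC joint success for MESD

*The constant $\gamma$.* Let $p_\pm$ be the normal densities with means $\pm g$ and unit variance. Their ratio is $p_+/p_-=e^{2gx}$, and $s^{-2}=e^{2L}$. Hence

$$D(g)=\int(p_+-p_-/s^2)_+\,dx=\max_\tau\big[\Phi(g-\tau)-s^{-2}\Phi(-g-\tau)\big]. \tag{C1}$$

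Differentiating gives $D'(g)=2\Phi'(g-L/g)>0$. Since $D$ increases from $0$ to $1$, the solution $\gamma$ exists and is unique.

At $g=\gamma$, the identity in the proof of Theorem 1 gives $\int f(p_+,p_-)\,dx=s^2$. By Eq. (10), this is strictly less than $s\int\sqrt{p_+p_-}\,dx=se^{-\gamma^2/2}$. Thus $\gamma<\sqrt{2L}$.

Below we use the Berry–Esseen theorem [20]. It states that a standardized sum of independent variables has distribution function within $6M/V^{3/2}$ of $\Phi$. Here $V$ is the total variance and $M$ is the sum of the centered third absolute moments. All implied constants depend only on $s$.

*Upper bound.* Let $X_j=+1$ if player $j$ guesses $1$, and $X_j=-1$ otherwise. Let his success probabilities on the two messages be $(1+u_j)/2$ and $(1+w_j)/2$. Put

$$U=\sum_ju_j,\qquad W=\sum_jw_j,\qquad g=\frac{U+W}{2\sqrt n}.$$

We may assume $J\ge2^{-n}$. The inequality $\ln(1+u)\le u-u^2/4$ holds on $(-1,1]$. Applying it to both messages gives

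$$\sum_ju_j^2\le4U,\qquad\sum_jw_j^2\le4W,\qquad\ln(2^nJ)\le g\sqrt n. \tag{C2}$$

It remains to show $g\le\gamma+O(n^{-1/2})$, so suppose $g>\gamma$. The statistic

$$Y=n^{-1/2}\Big[\sum_jX_j-\frac{U-W}2\Big]$$

has means $\pm g$ on the two messages. Its variances are $1-\sum_ju_j^2/n$ and $1-\sum_jw_j^2/n$. By Chebyshev's inequality, guessing from the sign of $Y$ errs with probability at most $1/g^2$. The NC bound $P_e\ge s^2/2$ then forces $g\le\sqrt2/s$.

By Eq. (C2), $U$ and $W$ are nonnegative, so each is $O(\sqrt n)$ and both variances are $1-O(n^{-1/2})$. The Berry–Esseen theorem now shows that the distribution functions of $Y$ are within $O(n^{-1/2})$ of those of $p_\pm$.

Guess $1$ if $Y>L/g$, guess $2$ if $Y<-L/g$, and abstain otherwise. This rule has

$$P_s-P_e/s^2=D(g)+O(n^{-1/2}),$$

so Eq. (9) gives $D(g)\le D(\gamma)+O(n^{-1/2})$. Since $D'$ is bounded below by a positive constant on $[\gamma,\sqrt2/s]$, the claim follows.

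*Lower bound.* Take $u_j=w_j=g/\sqrt n$ with $g\in[\gamma/2,\gamma]$. The likelihood ratio of the outcome string is increasing in $Y$. The first sum in Eq. (8) therefore equals $P(Y>\tau)-s^{-2}Q(Y>\tau)$ for some $\tau$. By the Berry–Esseen theorem and Eq. (C1), it is at most $D(g)+O(n^{-1/2})$. By symmetry, the second sum equals the first.

Choose $g=\gamma-C/\sqrt n$ with $C$ a sufficiently large constant. For large $n$, each sum is then at most $D(\gamma)=(1-s^2)/2$, so Theorem 1 provides an NC strategy. It achieves

$$2^nJ=(1+g/\sqrt n)^n=\exp\big(\gamma\sqrt n+O(1)\big). \qquad\square$$
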